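# Strong laws and a universal frequency spectrum for Λ-coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sampling formula of Berestycki, Berestycki and Limic holds almost surely and in every $L^r$ for every dust-free Λ-coalescent, for both segregating sites and alleles. We then find the asymptotics of each entry of the site and allele frequency spectra, with no regularity assumption on Λ near 0. This second result uses a logarithmic moment condition near 1, which we show is optimal. In particular, a conjecture of Kersting and Wakolbinger on the internal length is true under that condition and false in general.

## 1. Introduction

### Setting

Let Λ be a finite nonzero measure on $[0,1]$ with total mass $|\Lambda|$. Put $a=\Lambda(\{0\})$ and $\nu(dp)=p^{-2}\Lambda(dp)$ on $(0,1]$. In the Λ-coalescent [Pi], any $i$ out of $b$ blocks merge at rate $\lambda_{b,i}=\int p^{i-2}(1-p)^{b-i}\Lambda(dp)$. Let $\Pi^n$ be its restriction to $[n]=\{1,\dots,n\}$. Let $N_t=N^n_t$ be the number of blocks of $\Pi^n(t)$, and let $\tau_n$ be the time at which $N$ reaches 1.

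The total length of the tree is $L_n=\int_0^{\tau_n}N_t\,dt$. For $k<n$, let $L_{n,k}$ be the time integral of the number of blocks of size $k$. The internal length is $I_n=L_n-L_{n,1}$.

Mutations fall on the lineages at rate $\theta>0$, consistently in $n$. Let $S_n$ be the number of mutations on the lineages of $[n]$ before time $\tau_n$, and $M_{n,k}$ the number of these with exactly $k$ descendants in $[n]$. Two individuals have the same allele if the path joining them carries no mutation. Let $A_n$ be the number of alleles in $[n]$, and $F_{n,k}$ the number carried by exactly $k$ individuals.

Define
$$\psi(q)=\frac{aq^2}{2}+\int(e^{-qp}-1+qp)\,\nu(dp),\qquad h(q)=\frac{\psi(q)}q,\qquad \ell(q)=\int_1^q\frac{dx}{h(x)},$$
$$\ell_k(q)=\frac{(-1)^{k-1}q^k}{k!}\,\ell^{(k)}(q),\qquad J(q)=\int_1^q\frac{2\ell_2(x)}x\,dx=\ell(q)-\ell_1(q)+\ell_1(1).$$

The measure Λ is *dust-free* if $\int_{[0,1]}p^{-1}\Lambda(dp)=\infty$, or equivalently $h(q)\to\infty$. The coalescent *comes down from infinity* if it has finitely many blocks at all positive times.

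### Known results

Berestycki, Berestycki and Limic [BBL] proved that $S_n/\ell(n)$ and $A_n/\ell(n)$ tend to $\theta$ in probability if the coalescent comes down from infinity. They conjectured $L^1$ convergence in general. They obtained almost sure convergence, and the asymptotics of $M_{n,k}$ and $F_{n,k}$, when Λ has a density asymptotic to $cp^{1-\alpha}$ with $1<\alpha<2$. This extended results on Beta-coalescents [BBS].

Limic [Li] extended the convergence in probability to regular Ξ-coalescents that come down from infinity. Using [Sc], she also derived the spectra in probability when $\ell$ is regularly varying with index in $(0,1)$. Basdevant and Goldschmidt [BG] found the allele spectrum of the Bolthausen–Sznitman coalescent.

The most general results I know are those of Diehl and Kersting [DK]. For every dust-free Λ, they proved that $L_n/\ell(n)\to1$ and $S_n/\ell(n)\to\theta$ in $L^1$, and that $L_{n,1}/\ell_1(n)\to1$ in probability. They treated $I_n$ and $L_{n,k}$, $k\ge2$, under regular variation with exponent 1. Fluctuations of $L_{n,k}$ are known for the Kingman and Beta-coalescents [DaK, BDDK].

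Kersting and Wakolbinger [KW, §2.2] conjectured that $I_n/J(n)\to1$ in probability for every dust-free Λ. (Their normalisation is equivalent to $J$; see Section 6.)

In the presence of dust, $L_n/n$ and $A_n/n$ have nondegenerate limit laws [Mö, FM]. So the dust-free class is the largest in which such laws of large numbers can hold.

### New results

**Theorem 1.** *For every dust-free Λ,*
$$\frac{L_n}{\ell(n)}\to1,\qquad \frac{S_n}{\ell(n)}\to\theta,\qquad\frac{A_n}{\ell(n)}\to\theta$$
*almost surely and in $L^r$ for all $r<\infty$. Moreover, almost surely, for every $k$,*
$$M_{n,k}=\theta\ell_k(n)+o(\ell(n)),\qquad F_{n,k}=\theta\ell_k(n)+o(\ell(n)).\tag{1}$$

If ψ is regularly varying with index $\alpha\in(1,2)$, then Karamata's theorem and the monotone density theorem give
$$\frac{\ell_k(n)}{\ell(n)}\to\frac{(2-\alpha)\Gamma(k+\alpha-2)}{k!\,\Gamma(\alpha-1)}.$$
Hence (1) contains the almost sure formulae of [BBL] for the spectra.

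In general $\ell_k(n)$ can be much smaller than $\ell(n)$. The next theorem gives each entry on its own scale. Consider the condition
$$\int_{(1/2,1]}\log\frac1{1-p}\,\Lambda(dp)<\infty,\tag{L}$$
which places no restriction on Λ near 0.

**Theorem 2.** *Let Λ be dust-free. Assume that (L) holds or that the coalescent comes down from infinity. Fix $k\ge1$.*

*(a) $L_{n,k}/\ell_k(n)\to1$ and $I_n/J(n)\to1$ in $L^1$.*

*(b) If $a=0$, then $M_{n,k}/\ell_k(n)\to\theta$ and $F_{n,k}/\ell_k(n)\to\theta$ in $L^1$.*

*(c) If $a>0$, then each of $(M_{n,j})_{j\le k}$ and $(F_{n,j})_{j\le k}$ converges in law to a vector of independent Poisson variables with means $2\theta/(aj)$.*

**Theorem 3.** *Let $\Lambda_0$ be any finite measure on $(1/2,1]$ that violates (L). There is a dust-free Λ, equal to $\Lambda_0$ on $(1/2,1]$, such that*
$$\liminf_{n\to\infty}\frac{\mathbb EI_n}{J(n)}=\liminf_{n\to\infty}\frac{\mathbb EL_{n,2}}{\ell_2(n)}=0 .$$

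Thus the conjecture of [KW] fails, even among measures with $\Lambda(\{1\})=0$. Also, (L) is the weakest condition on $\Lambda|_{(1/2,1]}$ that guarantees the conclusion of Theorem 2. It is not necessary for each individual Λ, as the regularly varying case in [DK] shows.

### Methods

For Theorem 1 we compensate a Riemann sum for $\ell(n)$, in the spirit of [BBL, DK]. We split the error into a small term and an integral against one Lévy process that is common to all $n$. Poisson integral representations of the block count were used earlier in [LT].

For Theorem 2 we compute means by counting level crossings in the forward Moran model. For concentration we condition on the block-counting process, as in [DK, BDDK]. We then use the fact that a bounded martingale with small jumps is nearly constant if it is close to a process of bounded variation.

## 2. Preliminaries

Unless stated otherwise, Λ is dust-free. Constants $c,C>0$ may depend on $\Lambda,\theta,k$.

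### The functions $\ell_k$

We have $h(q)=aq/2+\int_0^1(1-e^{-qx})\nu((x,1])\,dx$. So $h$ is increasing and concave with $h(0)=0$. The function $\ell_1(q)=q/h(q)$ is nondecreasing with limit $2/a\in(0,\infty]$. Consequently $\ell(q)\ge c\log q$ for $q\geq1$. Also $\ell(q)=o(q)$, and $\ell_1(q)\le2\ell(q)$ for $q\ge2$.

For $d\ge1$ put
$$\gamma_d(q)=\frac{q^{d+1}|h^{(d)}(q)|}{d!}=\frac{aq^2}2\mathbf 1_{d=1}+\int\mathbb P(\mathrm{Poi}(qp)>d)\,\nu(dp),\qquad f_d=\frac{\gamma_d}\psi .$$
Then $\gamma_d$ is nondecreasing in $q$, and $f_1\ge f_2\ge\cdots$. Taylor expansion gives
$$h(q(1-z))=h(q)\Big(1-\sum_{d\ge1}f_d(q)z^d\Big),\qquad 0\le z\le1.\tag{2}$$
In particular $\sum_df_d=1$. The Taylor series of $q/h(q(1-z))$ is $\sum_kk\ell_k(q)z^{k-1}$, so
$$k\ell_k=\sum_{j=1}^{k-1}f_{k-j}\,j\ell_j\qquad(k\ge2).\tag{3}$$
By induction,
$$\ell_1\max(f_1^{k-1},f_{k-1})\le k\ell_k\le\ell_1\qquad(k\ge2).\tag{4}$$

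**Lemma 4.** *For each $k\ge1$:*

*(a) $h^k\ell_k$ is nondecreasing, and $|\ell_k'(q)|\le k\ell_k(q)/q$.*

*(b) $\ell_k(q)\le C\ell_k(r)$ for $0<q\le r$.*

*(c) $\ell_k(q)\to2/(ak)\in(0,\infty]$.*

*Proof.* (a) Put $c_j=(-1)^{j-1}\ell^{(j)}\ge0$. Differentiate $\psi c_1=q$ a total of $k$ times, using $(-1)^i\psi^{(i)}\ge0$ for $i\ge2$. This gives
$$\psi c_k'+k\psi'c_k=\mathbf 1_{k=1}+\sum_{i=2}^k\binom ki|\psi^{(i)}|\,c_{k-i+1}\ge0 .$$
Hence $\psi^kc_k=k!\,h^k\ell_k$ is nondecreasing. It follows that $\ell_k'\ge-k\ell_kh'/h\ge-k\ell_k/q$. Also $q\ell_k'=k\ell_k-(k+1)\ell_{k+1}\le k\ell_k$.

(b) We may take $k\ge2$. If $h(q)\ge h(r)/2$, use (a). Otherwise choose $x\in(q,r)$ with $h(x)=h(r)/2$. By (2),
$$\tfrac12=\sum_df_d(r)(1-x/r)^d\le kf_1(r)+f_{k-1}(r)\,r/x .$$
So $f_1(r)\ge1/(4k)$ or $f_{k-1}(r)\ge x/(4r)$. By (4), the first case gives $k\ell_k(r)\ge c\ell_1(r)$, and the second gives $k\ell_k(r)\ge\ell_1(x)/8$. In both cases $\ell_k(r)\ge c\ell_1(q)\ge c\ell_k(q)$.

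(c) The last inequality shows that $\liminf_r\ell_k(r)\ge c\ell_1(q)$ for every $q$. This settles the case $a=0$. If $a>0$, then $f_1\to1$, and (3) applies. ∎

### The Poisson construction

Let $\mathcal N$ be a Poisson measure of atoms $(t,p,\xi)$, with $\xi\in\{0,1\}^{\mathbb N}$ and intensity $dt\,\omega(dp,d\xi)$, where
$$\omega=\nu(dp)\,\mathrm{Ber}(p)^{\otimes\mathbb N}(d\xi)+a\sum_{i<j}\delta_{(0,\mathbf 1_{\{i,j\}})}.$$
Rank the blocks by their least elements. At each atom, merge the blocks whose rank $i$ has $\xi_i=1$. This constructs all the $\Pi^n$ together. From state $b$, the block count drops by $D_b=(\xi_1+\dots+\xi_b-1)^+$.

Put $\mu(b)=\int D_b\,d\omega=a\binom b2+\int(bp-1+(1-p)^b)\,\nu(dp)$. Since $0\le e^{-bp}-(1-p)^b\le bp^2/2$,
$$0\le\psi(b)-\mu(b)\le|\Lambda|b.\tag{5}$$
Thus $\mu\sim\psi$, and $\mu(b)\ge c\psi(b)$ for $b\ge2$.

For fixed $d$, the ratio $\mathbb P(\mathrm{Bin}(b,p)>d)/\mathbb P(\mathrm{Poi}(bp)>d)$ tends to 1 uniformly in $p$. To see this, consider sequences along which $bp$ converges in $[0,\infty]$. Therefore
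$$\rho_d(b):=\omega(D_b\ge d)=(1+o(1))\gamma_d(b).\tag{6}$$

For $K\sim\mathrm{Bin}(b,p)$ and $D=(K-1)^+$, we have $D^2\le K(K-1)$ and $|D-K|\le1$. Hence $\mathbb E(D-bp)^2\le4\min(bp,b^2p^2)\le12(e^{-bp}-1+bp)$. It follows that
$$\int D_b^2\,d\omega\le|\Lambda|b^2,\qquad\int(D_b-bp)^2\,d\omega\le12\psi(b).\tag{7}$$
For fixed $0<u<u'<1$, a union bound over pairs of participants gives
$$\omega(p\le u,\ D_b\ge u'b)\le|\Lambda|\tbinom b2\,\mathbb P(\mathrm{Bin}(b-2,u)\ge u'b-1)\le Ce^{-cb},\tag{8}$$
where the constants depend on $u,u'$.

Any two blocks merge at rate $|\Lambda|$. So each state $b\ge2$ is occupied for mean time at most $1/|\Lambda|$.

We also need the following known fact (see [KW, §3.1]):
$$\mathbb E\tau_n=o(\log n)\quad\text{for every Λ that is dust-free or violates (L).}\tag{9}$$
Indeed, in state $b$ the process $\log N$ decreases at mean rate $\int-\log(1-D_b/b)\,d\omega$. This rate tends to infinity. In the first case it is at least $\mu(b)/b$, and in the second case Fatou's lemma applies. Hence $\mathbb E\tau_n\le K^{-1}\log n+C_K$ for every $K$.

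## 3. Proof of Theorem 1

Let $n_i=\min\{n:\ell(n)\ge i^2\}$, so that $\ell(n_i)\sim i^2$. We use two simple facts.

- If $\mathbb E|X_n|=O(1)$ or $\mathbb EX_n^2=O(\ell(n))$, then $X_n=o(\ell(n))$ almost surely along $(n_i)$, by Borel–Cantelli.
- If $X_n$ is nonnegative and nondecreasing, then bounds on the upper and lower limits of $X_n/\ell(n)$ pass from $(n_i)$ to the full sequence.

**Step 1: moments.** For $t\in(0,\infty]$ put
$$L_n(t)=\int_0^{t\wedge\tau_n}N_s\,ds,\qquad Q_n(t)=\sum_{s\le t}\frac{N_{s-}-N_s}{h(N_{s-})},\qquad G_n=\int_0^{\tau_n}\ell_1(N_s)\,ds .$$
Since $h$ increases, $Q_n(\infty)\le\ell(n)$. The compensator of $Q_n$ is
$$\bar Q_n(t)=\int_0^{t\wedge\tau_n}\frac{\mu(N_s)}{h(N_s)}\,ds\ge cL_n(t).$$
Thus $\mathbb EL_n\le C\ell(n)$. Repeated use of the Markov property gives
$$\mathbb EL_n^r\le r!\,(C\ell(n))^r,\qquad r\in\mathbb N.\tag{10}$$

**Step 2: upper bound.** In this step and the next, limits are almost sure and taken along $(n_i)$.

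By (5), $0\le L_n(t)-\bar Q_n(t)\le|\Lambda|G_n$. For each fixed $b$,
$$G_n\le\frac{L_n}{h(b)}+\ell_1(b)\int_0^\infty\mathbf 1\{2\le N_s\le b\}\,ds,$$
and the last term has bounded mean. Hence $G_n=o(L_n+\ell(n))$.

Let $\tilde{\mathcal N}$ be the compensated Poisson measure, and put $W_t=\int_{s\le t}p\,d\tilde{\mathcal N}$. This is a centred square-integrable Lévy process, and it does not depend on $n$. We have
$$Q_n(t)-\bar Q_n(t)=\int_0^{t\wedge\tau_n}\ell_1(N_{s-})\,dW_s+H_n(t),\qquad H_n(t)=\int_{s\le t\wedge\tau_n}\frac{D_{N_{s-}}-pN_{s-}}{h(N_{s-})}\,d\tilde{\mathcal N}.$$
By (7) and Doob's inequality, $\mathbb E\sup_tH_n(t)^2\le48\,\mathbb EG_n\le C\ell(n)$. So $\sup_t|H_n(t)|=o(\ell(n))$.

We bound the integral against $W$ pathwise. The path $W$ is locally bounded, tends to 0 at time 0, and satisfies $W_s/s\to0$ at infinity. So for every $\varepsilon>0$ there is a finite random $K_\varepsilon$ with $|W_s|\le\varepsilon+K_\varepsilon s$ for all $s$.

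The integrand is a nonincreasing step function $\sum_j\beta_j\mathbf 1_{(0,t_j]}$, where $\beta_j\ge0$, $\sum\beta_j=\ell_1(n)$ and $\sum\beta_jt_j\le G_n$. The integral is $\sum\beta_jW_{t_j}$, so its absolute value is at most $2\varepsilon\ell(n)+K_\varepsilon G_n$.

Altogether, $\sup_t|L_n(t)-Q_n(t)|=o(L_n+\ell(n))$. Since $Q_n\le\ell(n)$, this yields
$$L_n\le(1+o(1))\ell(n),\qquad\sup_t|L_n(t)-Q_n(t)|=o(\ell(n)).\tag{11}$$

**Step 3: lower bound.** Fix $t>0$ and $\eta\in(0,1/2)$. Choose a finite random $t'\in(0,t]$ such that no atom with $p>\eta$ occurs in $[0,t']$.

Call a jump $b\to b'$ exceptional if its atom has $p\le\eta$ but $b-b'\ge2\eta b$. By (8), the sum of $\ell(b)$ over exceptional jumps has mean at most $C\sum_b\ell(b)e^{-cb}<\infty$. Every other jump up to time $t'$ satisfies
$$\ell(b)-\ell(b')\le\frac{b-b'}{h(b')}\le\frac{b-b'}{(1-2\eta)h(b)}.$$
Hence $Q_n(t)\ge(1-2\eta)(\ell(n)-\ell(N_{t'}))-o(\ell(n))$.

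Now $N_{t'}\le1+L_n/t'=O(\ell(n))$ and $\ell(q)=o(q)$, so $\ell(N_{t'})=o(\ell(n))$. Let $\eta\to0$, and use (11) and monotonicity in $n$. Along the full sequence we obtain
$$L_n(t)/\ell(n)\to1\quad\text{a.s., for each }t\in(0,\infty].$$

**Step 4: mutations.** Let $S_n(t)$ count the mutations of age at most $t\wedge\tau_n$. It is nondecreasing in $n$, and $\mathbb E(S_n(t)-\theta L_n(t))^2\le C\ell(n)$. So $S_n(t)/\ell(n)\to\theta$ almost surely, for each $t\in(0,\infty]$.

Next we use the blocked mutations of [BBL]. Fix $k$ and $t<\infty$. Consider a point $x$ of the $n$-tree with age at most $t\wedge\tau_n$ and at least $k$ descendants in $[n]$. Let $T(x)$ be the union of the paths from $x$ to its $k$ smallest descendants. Let $B_n$ count the pairs of distinct mutations $(x,y)$ where $x$ is such a point and $y\in T(x)$. Then $B_n$ is nondecreasing in $n$.

Given the tree, $B_n$ has mean at most $\theta^2ktL_n$. The points that can be paired with a given point, in either order, form a set of length at most $(k+1)t$. The variance formula for Poisson pair counts therefore bounds the conditional variance by
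$$\big(\theta^3(k+1)^2t^2+\theta^2kt\big)L_n.$$
It follows that $\limsup B_n/\ell(n)\le\theta^2kt$ almost surely.

If $x$ is a mutation and $T(x)$ carries no other mutation, then $x$ defines an allele with at least $k$ carriers. Conversely, every allele with at least $k$ carriers, except possibly the ancestral one, comes from a mutation with at least $k$ descendants. Writing $M_{n,\ge k}$ and $F_{n,\ge k}$ for the tail sums, we get
$$-1\le M_{n,\ge k}-F_{n,\ge k}\le B_n+S_n-S_n(t).$$
Letting $t\to0$ gives
$$M_{n,\ge k}-F_{n,\ge k}=o(\ell(n))\quad\text{a.s.}\tag{12}$$
The case $k=1$ shows that $A_n/\ell(n)\to\theta$. Convergence in $L^r$ follows from (10), the conditional Poisson law of $S_n$, and $A_n\le S_n+1$.

**Step 5: proof of (1).** The allelic partition of $\mathbb N$ is exchangeable, with $A_n\to\infty$ and $A_n=o(n)$. By Kingman's paintbox theorem, it is obtained by independent sampling from infinitely many positive random frequencies $x_i$ that sum to 1. Condition on these frequencies, and put
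$$\Phi_k(q)=\sum_i\mathbb P(\mathrm{Poi}(qx_i)\ge k).$$

We recall Karlin's occupancy argument (see [GHP]). The function $\Phi_k$ is continuous, increases to infinity, and satisfies $\Phi_k(zq)\le z^k\Phi_k(q)$ for $z\ge1$. Let individuals arrive according to a unit Poisson process. At time $q$, the number of alleles with at least $k$ carriers is a sum of independent indicators with mean $\Phi_k(q)$. Apply Chebyshev's inequality and Borel–Cantelli at the times when $\Phi_k$ is a perfect square. Monotonicity and the strong law for the Poisson process then give $F_{n,\ge k}\sim\Phi_k(n)$ almost surely.

In particular $\Phi_1\sim\theta\ell$. Moreover,
$$0\le\Phi_k(q)-\Phi_{k+1}(q)=\frac{(-1)^{k-1}q^k}{k!}\Phi_1^{(k)}(q)\le\Phi_1(q).$$
As $q\to\infty$, the functions $z\mapsto(\Phi_1(qz)-\theta\ell(qz))/\ell(q)$ tend to 0 uniformly on $[1/2,1]$. By the last display and (4), their derivatives of each order are uniformly bounded. By Arzelà–Ascoli, all these derivatives tend to 0.

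Thus $\Phi_k(n)-\Phi_{k+1}(n)=\theta\ell_k(n)+o(\ell(n))$. Together with (12), this proves (1). ∎

## 4. The expected spectrum

To treat sites and alleles together, we kill each block at rate $\vartheta\in\{0,\theta\}$. For $\vartheta=\theta$, this means removing each label when its lineage first meets a mutation. The killed blocks are then exactly the allelic classes [DGP].

In Sections 4 and 5, $\Pi^n$ and $N$ refer to the killed process, which is exchangeable and consistent in $n$. Let $L^\vartheta_{n,k}$ be the time integral of its number of blocks of size $k$, and put $e_k(n)=\mathbb EL^\vartheta_{n,k}$. When $\vartheta=0$, we set $e_n(n)=0$.

**Proposition 5.** *For every dust-free Λ, $e_k(n)\le(1+o(1))\ell_k(n)$. Under (L), $e_k(n)\sim\ell_k(n)$.*

*Proof.* Consider the Moran model with $n$ individuals (see [DoK]). Each set of $i\geq2$ individuals is selected at rate $\lambda_{n,i}$. A uniformly chosen member of the set then replaces the other members by its offspring. In addition, each individual is marked at rate $\vartheta$. Tracing lineages backwards and killing them at marks gives $\Pi^n$.

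Let $Z_t$ be the number of descendants of individual 1 along unmarked lines, and call these descendants carriers. Then $Z$ is a Markov chain started at 1, and by symmetry
$$e_j(n)=n\,\mathbb E\int_0^\infty\mathbf 1\{Z_t=j\}\,dt,\qquad1\le j<n.$$
If $\vartheta=0$, the chain is absorbed at $n$ with probability $1/n$, and otherwise at 0. If $\vartheta>0$, it is absorbed at 0.

Write $r(j,\cdot)$ for its jump rates, and let $n>k$. Counting the crossings between $\{Z<k\}$ and $\{Z\ge k\}$ gives
$$n\mathbf 1_{k=1}+\sum_{1\le j<k}e_j(n)\,r(j,\ge k)=e_k(n)\,r(k,<k)+R_k+\mathbf 1_{\vartheta=0},\tag{13}$$
where $R_k=\sum_{k<j<n}e_j(n)\,r(j,<k)\ge0$.

A given individual is replaced at rate $\mu(n)/n$. Events involving two given individuals have rate $|\Lambda|$. So (5) gives $r(k,<k)=kh(n)+O(1)$.

A jump from $j<k$ to at least $k$ requires a carrier to replace at least $k-j$ individuals. Such events have rate $j\rho_{k-j}(n)/n$. Given such an event, $k-j$ randomly chosen replaced individuals are all non-carriers with probability $1-O(1/n)$. Hence (6) gives $r(j,\ge k)=(1+o(1))\,jh(n)f_{k-j}(n)$.

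Dividing (13) by $h(n)$, we find
$$(1+o(1))\,ke_k(n)+\frac{R_k+\mathbf 1_{\vartheta=0}}{h(n)}=\ell_1(n)\mathbf 1_{k=1}+(1+o(1))\sum_{j<k}f_{k-j}(n)\,je_j(n).$$
The upper bound follows by induction from (3). Since $h(n)\to\infty$ and $\ell_k(n)\ge c$, the same induction gives $e_k(n)\sim\ell_k(n)$ once we show that $R_k\le C\ell_k(n)$ under (L).

A jump from $j>k$ to below $k$ is a reproduction event in which fewer than $k$ carriers are unselected. Therefore
$$R_k\le\int\Sigma(p)\,\nu(dp),\qquad\Sigma(p)=\sum_{k<j<n}e_j(n)\,\mathbb P(\mathrm{Bin}(j,1-p)<k).$$

Retain each label of $[n]$ independently with probability $s$. Consider the blocks other than $[n]$ that contain exactly $k$ retained labels. If $b$ labels are retained, the mean time integral of the number of these blocks is at most $e_k(b)$. The one exception is $\vartheta=0$, $b=k$, when it is at most $\mathbb E\tau_n\le C\log n$.

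By the upper bound and Lemma 4(b), $e_k(b)\le C\ell_k(n)$ for $b\le n$. Hence
$$\sum_{k<j<n}e_j(n)\,\mathbb P(\mathrm{Bin}(j,s)=k)\le C\ell_k(n)+C\log n\;\mathbb P(\mathrm{Bin}(n,s)=k).$$
For $j\ge k$ we have $\mathbb P(\mathrm{Bin}(j,1-p)<k)=\int_{1-p}^1\frac ks\,\mathbb P(\mathrm{Bin}(j,s)=k)\,ds$. Consequently
$$\Sigma(p)\le C\ell_k(n)\log\frac1{1-p}+C\log n\;\mathbb P(\mathrm{Bin}(n,1-p)<k).$$

For $p\ge1/2$, the last term is at most $C\log\frac1{1-p}$. This is immediate if $1-p\le n^{-1/2}$. Otherwise the probability is $O(n^{-1/2})$ by Chebyshev's inequality.

For $p\le1/2$ and $j>k$,
$$\mathbb P(\mathrm{Bin}(j,1-p)<k)\le\tbinom j{k-1}p^{j-k+1}\le2^{k+1}p^2\,\mathbb P(\mathrm{Bin}(j,\tfrac12)<k).$$
So $\Sigma(p)\le Cp^2\Sigma(1/2)\le Cp^2\ell_k(n)$ for these $p$. Integrating against ν and using (L) gives $R_k\le C\ell_k(n)$. ∎

## 5. Concentration

Throughout this section we assume (L). We prove the following.

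**Proposition 6.** *$L^\vartheta_{n,k}/\ell_k(n)\to1$ in probability.*

### 5.1 Two lemmas

For $\eta\in(0,1/2]$, call a jump $b\to b'$ of $N$ *η-large* if $b'<(1-\eta)b$. Let $P_t=\prod(1-1/N_s)$, where the product runs over the merger times $s\le t$.

**Lemma 7.** *The following bounds hold uniformly in the initial state.*

*(a) For $x\ge x_0(\eta)$, the probability that some η-large jump has $b'<x\le b$ is at most $C_\eta/h(x)$.*

*(b) For all large $m$, with $C$ independent of $m$,*
$$\mathbb E\sum_tP_{t-}\log\frac{h(N_{t-}\vee m)}{h(N_t\vee m)}\le C.$$

*Proof.* (a) Let $y\ge x$. The jumps from states in $[y,2y)$ have total size at most $2y$. In these states $N$ decreases at mean rate at least $c\psi(y)$. So the mean time spent in $[y,2y)$ is at most $C/h(x)$.

Take $y=2^ix$. For large $x$, killings are not η-large. For $i=0,1$, the rate of η-large jumps is at most $|\Lambda|/\eta^2$ by (7).

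For $i\ge2$, a jump below $x$ requires $b-D_b<2^{-i}b$. We split its rate according to $p$.

- Atoms with $p\le1/2$ contribute at most $Ce^{-cb}\le C2^{-i}$, by (8).
- Atoms with $1/2<p\le1-2^{-i/2}$ contribute at most $C2^{-i/2}$, by Chebyshev's inequality for the number of non-participating blocks.
- The remaining atoms contribute at most $\nu((1-2^{-i/2},1])$.

By (L), these bounds are summable in $i$. This proves (a).

(b) By (a), the $\frac12$-large jumps contribute at most $C\int_m^\infty h'/h^2\le C$.

For any other jump from a state $b>m$,
$$\log\frac{h(b)}{h(b')}\le(b-b')\frac{h'(b')}{h(b')}\le8(b-b')\frac{h'(b)}{h(b)},$$
because $q^2h'(q)=\gamma_1(q)$ and $q/h(q)$ are nondecreasing. By (6), these logarithms accumulate in state $b$ at mean rate at most
$$8(\mu(b)+\vartheta b)\frac{h'(b)}{h(b)}\le\frac{C\gamma_1(b)}b\le\frac{C\rho_1(b)}b.$$
On the other hand, $P$ decreases at mean rate at least $P_t\rho_1(N_t)/N_t$, and its total decrease is at most 1. ∎

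**Lemma 8.** *Let $\mathcal M^n$ be uniformly bounded càdlàg martingales with $\mathcal M^n_0=1$. Let $X^n$ be processes whose total variations on $[0,\infty)$ form a tight sequence. If $\sup|\mathcal M^n-X^n|\to0$ and $\sup|\Delta\mathcal M^n|\to0$ in probability, then $\mathcal M^n_\infty\to1$ in probability.*

*Proof.* Fix $K,\delta>0$ and put $r=\lfloor2K/\delta\rfloor+1$. Let $T_0=0$, and let $T_{i+1}$ be the first time after $T_i$ at which $\mathcal M^n$ differs from $\mathcal M^n_{T_i}$ by at least δ.

If $X^n$ has variation at most $K$ and $\sup|\mathcal M^n-X^n|\le\delta/4$, then $T_r=\infty$. By orthogonality of increments and bounded convergence,
$$\limsup_n\mathbb E(\mathcal M^n_{T_r}-1)^2\le\limsup_nr\,\mathbb E(\delta+\sup|\Delta\mathcal M^n|)^2\le2K\delta+\delta^2 .$$
Apply Chebyshev's inequality. Then let $\delta\to0$, and finally $K\to\infty$. ∎

### 5.2 Proof of Proposition 6

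Write $w=\ell_k(n)$. Recall that $w\ge c$.

**Step 1: a cut-off.** We first note a fact that does not use (L). If the coalescent comes down from infinity, then for every $t>0$,
$$\mathbb P(\Pi^n(t)\text{ has a block of size}\le k)\to0.\tag{14}$$
Indeed, the surviving labels in $\mathbb N$ form finitely many blocks at time $t$. By exchangeability, all of these blocks are infinite.

For an integer $m<n$, let $\sigma=\inf\{t:N_t\le m\}$. Let $\pi_n$ be the probability that $\Pi^n(\sigma-)$ has a block of size at most $k$.

For fixed $m$ we have $\pi_n/w\to0$. If $a=0$, this follows from Lemma 4(c). If $a>0$, the coalescent comes down from infinity, and σ is positive and nondecreasing in $n$, so it follows from (14).

We may therefore let $m=m_n\to\infty$ so slowly that
$$\ell_1(m)\,\pi_n=o(w).\tag{15}$$
For $j\le k$, Proposition 5 gives $e_j(b)=(1+o(1))\ell_j(b)$ uniformly in $b>m$. It also gives $e_j(b)\le C\ell_j(b)$ for all $b\ge1$.

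**Step 2: a martingale.** Let $\mathcal H_t$ be generated by $N$ and by the types of its jumps (merger or killing), up to time $t\wedge\sigma$. Given $\mathcal H_\infty$, the blocks involved in the successive jumps are chosen uniformly.

For $t\le\sigma$, let $v_j(t)$ be the conditional probability, given $\mathcal H_t$, that $j$ blocks drawn without replacement from $\Pi^n(t)$ have total size $k$. Set $v_j(t)=0$ if $j>N_t$. Then $v_j(0)=\mathbf 1_{j=k}$, and $v_j\equiv0$ for $j>k$.

For $j\le N_t$, a killing at time $t$ leaves $v_j$ unchanged. At a merger with $N_{t-}-N_t=d$, the draw contains the new block with probability $j/N_t$. Hence
$$v_j(t)=\Big(1-\frac j{N_t}\Big)v_j(t-)+\iota_j(t),\qquad\iota_j(t)=\frac j{N_t}\,v_{j+d}(t-).\tag{16}$$
Put $\iota_j(0)=\mathbf 1_{j=k}$, and $\iota_j=0$ at positive times without a merger.

If a $k$-set is a union of $j$ out of $b$ blocks, its mean future time as a block is $e_j(b)/\binom bj$. Therefore
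$$U_t:=\mathbb E[L^\vartheta_{n,k}\mid\mathcal H_t]=\int_0^{t\wedge\sigma}N_sv_1(s)\,ds+V_{t\wedge\sigma},\qquad V_t=\sum_{j\le k}v_j(t)\,e_j(N_t).$$
This nonnegative martingale has $U_0=e_k(n)\sim w$, so $\sup U=O_{\mathbb P}(w)$. Also $\mathbb EV_\sigma\le C\ell_1(m)\pi_n=o(w)$.

By (16), Lemma 4(b) and the bound $e_j(b)\le Cb$, every jump at a time $t\le\sigma$ satisfies
$$V_t\le CV_{t-}+C.\tag{17}$$

Define
$$\tilde V_t=\mathbf 1_{t<\sigma}\sum_{j\le k}v_j(t)\,\ell_j(N_t),\qquad X_t=\int_0^{t\wedge\sigma}N_sv_1(s)\,ds+\tilde V_t .$$
Then
$$\sup|U-X|\le o(1)\sup U+V_\sigma=o_{\mathbb P}(w).\tag{18}$$

**Step 3: the variation of $X$.** The quantity $\iota_j(s)\binom{N_s}j$ is the conditional mean number of $k$-sets that become a union of exactly $j$ blocks at time $s$. Each $k$-set does so at most once. Hence $\mathbb E\sum_{s<\sigma}\iota_j(s)e_j(N_s)\le e_k(n)$, and so
$$\mathbb E\sum_{s<\sigma}\iota_j(s)\,\ell_j(N_s)\le Cw.\tag{19}$$

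For jump times $t\le\sigma$, put $\phi_j(t)=|\ell_j(N_{t-})-\ell_j(N_t\vee m)|$. We claim that, for the chain started from any $b>m$,
$$\mathbb E_b\sum_{t\le\sigma}P_{t-}\phi_j(t)\le C\ell_j(b),\qquad\mathbb E_b\sum_{\substack{t\le\sigma\\ \eta\text{-large}}}\phi_j(t)\le\frac{C_\eta\ell_j(b)}{h(m)}.\tag{20}$$

Lemma 4(a) gives $\ell_j'\ge-j\ell_jh'/h$. With Lemma 4(b), this implies
$$|\ell_j'(x)|\le\ell_j'(x)+C\ell_j(b)\frac{h'(x)}{h(x)},\qquad x\le b.\tag{21}$$
Integrate (21) over each jump. The first term contributes $\sum_tP_{t-}\big(\ell_j(N_{t-})-\ell_j(N_t\vee m)\big)$ to the first sum in (20). This is at most $\ell_j(b)$ by Abel summation, since $P$ is nonincreasing and $\ell_j\ge0$. Lemma 7(b) handles the second term. This proves the first bound in (20).

By Lemma 7(a), the second expectation in (20) is at most $C_\eta\int_m^b|\ell_j'|/h$. By (21), integration by parts and Lemma 4(b),
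$$\int_m^b\frac{|\ell_j'|}h\le\frac{\ell_j(b)}{h(b)}+C\ell_j(b)\int_m^b\frac{h'}{h^2}\le\frac{C\ell_j(b)}{h(m)}.$$
This proves the second bound.

By (16), $v_j(t-)\le\sum_{s<t}\iota_j(s)P_{t-}/P_s$ for $t\le\sigma$. Apply the strong Markov property at each $s$, then (20), then (19). This gives
$$\mathbb E\sum_{t\le\sigma}v_j(t-)\phi_j(t)\le Cw,\qquad\mathbb E\sum_{\substack{t\le\sigma\\ \eta\text{-large}}}v_j(t-)\phi_j(t)\le\frac{C_\eta w}{h(m)}=o(w).\tag{22}$$

An upward jump of $\tilde V$ is at most $\sum_j\big(v_j(t-)\phi_j(t)+\iota_j(t)\ell_j(N_t)\big)$. Moreover, $\tilde V$ starts at $w$ and ends at 0. The integral term in $X$ is nondecreasing, with mean at most $e_k(n)$. By (19) and (22), the total variation of $X$ therefore has mean at most $Cw$.

**Step 4: the jumps of $X$.** For $t<\sigma$ we have $|\Delta v_j(t)|\le j/N_t$. Using $j\ell_j\le\ell_1$, we get for all jump times $t\le\sigma$
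$$|\Delta X_t|\le\sum_jv_j(t-)\phi_j(t)+\frac k{h(m)}+\ell_1(m)\sum_jv_j(\sigma-).$$
Since $\mathbb Ev_j(\sigma-)\le\pi_n$, the last two terms are $o_{\mathbb P}(w)$ by (15).

At η-large jumps, the first term is uniformly $o_{\mathbb P}(w)$ by (22). At all other jumps it is at most $C\eta\sup\tilde V$ by Lemma 4(a), and $\sup\tilde V=O_{\mathbb P}(w)$. As η is arbitrary, $\sup|\Delta X|=o_{\mathbb P}(w)$. By (18), also $\sup|\Delta U|=o_{\mathbb P}(w)$.

Stop $U/U_0$ and $X/U_0$ when $U$ first exceeds $2U_0$. By (17), the stopped martingales are uniformly bounded, so Lemma 8 applies. In particular the probability of stopping tends to 0, and $U_\infty/w\to1$ in probability.

Let $Y$ be the part of $L^\vartheta_{n,k}$ accumulated before time σ. Then $\bar Y:=\mathbb E[Y\mid\mathcal H_\infty]=U_\infty-V_\sigma$. We have shown that
$$\bar Y/w\to1\text{ in probability},\qquad\mathbb E(L^\vartheta_{n,k}-Y)=o(w).\tag{23}$$

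**Step 5: the conditional variance.** Write $Y=\sum_{|A|=k}y_A$, where $y_A$ is the time before σ during which $A$ is a block. A given block among $b$ has mean remaining lifetime $e_1(b)/b\le C/h(b)$. So
$$\sum_A\mathbb Ey_A^2\le\frac{C\,\mathbb EY}{h(m)}=o(w^2).$$
If $A\ne B$ intersect, then $y_Ay_B=0$.

Let $A,B$ be disjoint, condition on $\mathcal H_\infty$, and let $s,t<\sigma$. Decompose the event $\{A\in\Pi^n(s)\}$ into histories. For each jump up to time $s$, a history specifies either that no block inside $A$ is involved, or the exact set of blocks inside $A$ that merge. Do the same for $\{B\in\Pi^n(t)\}$.

We compare the joint probability of two histories with the product of their probabilities, one jump at a time. Jumps after $s\wedge t$ contribute equal factors. An earlier jump involving $i$ out of $b$ blocks avoids $j$ given blocks with probability
$$\alpha_j=\prod_{r=0}^{j-1}\Big(1-\frac i{b-r}\Big)^+.$$
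There are three cases.

- Both histories prescribe avoidance. Then we use $\alpha_{j+j'}\le\alpha_j\alpha_{j'}$.
- Both prescribe a merger. Then the joint probability is 0.
- Exactly one prescribes a merger. Then $i\le k$, and the joint factor is $\binom bi^{-1}$. The product of the separate factors is at least $(1-k^2/m)\binom bi^{-1}$. This case occurs at most $2k$ times.

Summing over histories and integrating over $s,t$ gives
$$\mathbb E[y_Ay_B\mid\mathcal H_\infty]\le(1-k^2/m)^{-2k}\,\mathbb E[y_A\mid\mathcal H_\infty]\,\mathbb E[y_B\mid\mathcal H_\infty].$$
Thus $\operatorname{Var}(Y\mid\mathcal H_\infty)\le o(1)\bar Y^2+o_{\mathbb P}(w^2)$. Together with (23), this proves Proposition 6. ∎

## 6. Proof of Theorem 2

**Lengths of order $k$.** Suppose first that the coalescent comes down from infinity. Let $\Lambda^\circ=\Lambda|_{[0,1/2]}$, which satisfies (L). The two killed processes can be coupled to agree until the first atom with $p>1/2$. So the $\Lambda^\circ$-coalescent also comes down from infinity. By (14), the two values of $L^\vartheta_{n,k}$ agree with probability tending to 1.

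We have $\psi^\circ\sim\psi$ and $\gamma_d^\circ=\gamma_d+O(1)$. Also $\ell_1/\psi=h^{-2}\to0$ and $\ell_k\ge c$ on $[1,\infty)$. Induction in (3) gives $\ell_k^\circ\sim\ell_k$.

Hence the conclusion of Proposition 6 holds under either hypothesis of Theorem 2. By the upper bound in Proposition 5 and Scheffé's lemma,
$$L^\vartheta_{n,k}/\ell_k(n)\to1\quad\text{in }L^1,\qquad\vartheta\in\{0,\theta\}.\tag{24}$$

**Parts (b) and (c).** For $k<n$, the variables $M_{n,k}$ and $F_{n,k}$ are terminal values of counting processes. Their compensators are continuous, with terminal values $\theta L^0_{n,k}$ and $\theta L^\theta_{n,k}$ respectively. In each case the difference between count and compensator has second moment $\theta e_k(n)=O(\ell_k(n))$. If $a=0$, then $\ell_k(n)\to\infty$, and (b) follows from (24).

Within either model, the counting processes for different $j\le k$ have no common jumps. By Meyer's time-change theorem, they are independent unit Poisson processes evaluated at their compensators. If $a>0$, the terminal compensators converge in probability to $2\theta/(aj)$, by (24) and Lemma 4(c). This proves (c).

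**The internal length.** Take $\vartheta=0$. For $n\ge3$, let $u_n$ be the time during which the label $n$ lies in a block of size 2 of $\Pi^n$. Adding the label $n$ increases the number of non-singleton blocks exactly at those times. So $I_n-I_{n-1}=u_n+\tau_n-\tau_{n-1}$, and
$$I_n=\sum_{i=3}^nu_i+\tau_n-\tau_2.\tag{25}$$

The average of $u_i$ over all permutations of $[i]$ is $2L_{i,2}/i$. Put $\delta_i=u_i-2L_{i,2}/i$. For $i<i'$, the variable $\delta_{i'}$ is invariant under these permutations. Hence the $\delta_i$ are orthogonal.

A block of size 2 has mean remaining lifetime at most $1/|\Lambda|$. Therefore
$$\mathbb E\delta_i^2\le\mathbb Eu_i^2\le\frac{2\,\mathbb Eu_i}{|\Lambda|}\le\frac{C\ell_2(i)}i.$$
By Lemma 4, $\sum_{i=3}^n2\ell_2(i)/i\sim J(n)\ge c\log n$. So $\sum_{i\le n}\delta_i$ has $L^2$ norm $O(\sqrt{J(n)})$. Now (9), (24) and (25) give $I_n/J(n)\to1$ in $L^1$. ∎

**The normalisation in [KW].** Extend μ to real arguments by its integral formula, and put $\kappa(x)=\mu(x)/x$. The conjecture in [KW] uses
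$$\int_2^n\Big(\frac1{\kappa(x)}-\frac1{\kappa(n)}\Big)dx=\int_2^n(x-2)\frac{\kappa'(x)}{\kappa(x)^2}\,dx .$$
For dust-free Λ we have $\kappa\sim h$. By [DK, Lemma 1], $x^2\kappa'(x)$ is asymptotic to the total merger rate $\rho_1(\lfloor x\rfloor)$. So (6) gives $\kappa'\sim h'$. The displayed expression is therefore asymptotic to $\int_1^nxh'(x)h(x)^{-2}\,dx=J(n)$.

## 7. Proof of Theorem 3

First consider a measure Λ that violates (L), has $a=0$, and whose measure ν has finite mass $|\nu|$. Such a measure has dust, and
$$2\ell_2(q)=\frac{\gamma_1(q)}{h(q)^2}\to\frac{|\nu|}{h(\infty)^2}\in(0,\infty).$$
Hence $J(n)\sim c\log n$.

Mergers occur at rate at most $|\nu|$. Each creates at most one internal branch, whose mean length is at most $1/|\Lambda|$. By (9),
$$\mathbb EI_n\le\frac{|\nu|}{|\Lambda|}\,\mathbb E\tau_n=o(\log n).$$
So the ratio $\mathcal R_n(\Lambda):=\mathbb EI_n/J(n)$ tends to 0 for every such Λ.

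For fixed $n\ge3$, $\mathcal R_n$ is continuous in total variation on nonzero measures. Indeed, $\mathbb EI_n$ depends continuously on finitely many rates $\lambda_{b,i}$, and $J(n)$ depends continuously on $\psi|_{[1,n]}$.

We now construct measures $\Lambda_i=\Lambda_0+\sum_{l=1}^ix_l\delta_{x_l}$ inductively. Each is of the type just considered. Given $\Lambda_i$, choose $n_i\ge i+3$ with $\mathcal R_{n_i}(\Lambda_i)<2^{-i}$. Choose $\varepsilon_i\in(0,1)$ so that this inequality holds for all measures within total variation distance $\varepsilon_i$ of $\Lambda_i$. Then put
$$x_{i+1}=2^{-i-2}\min_{l\le i}\varepsilon_l.$$

The measure $\Lambda=\Lambda_0+\sum_{l\ge1}x_l\delta_{x_l}$ is finite and agrees with $\Lambda_0$ on $(1/2,1]$. It is dust-free, because each added atom contributes 1 to $\int p^{-1}\Lambda(dp)$. It lies within distance $\varepsilon_i$ of $\Lambda_i$ for every $i$. Thus $\mathcal R_{n_i}(\Lambda)\to0$.

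Finally, (25) gives $\mathbb EI_n\ge\sum_{i=3}^n2\,\mathbb EL_{i,2}/i$. If $\liminf\mathbb EL_{n,2}/\ell_2(n)$ were positive, then $\liminf\mathcal R_n(\Lambda)$ would be positive too, a contradiction. ∎
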